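\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact Relaxation Laws of the Arrested State in a Quenched Spin Chain with Competing Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Ising chain with strongly competing interactions and conserved dynamics is quenched from infinite to zero temperature. We prove that it is arrested in a mixture of active and quiescent regions, and determine the exponential rate $\mu$ at which large active regions become rare. The steady-state autocorrelation function is $\exp[-(1+o(1))(t/\tau_o)^{1/3}]$, with $\tau_o=4/(27\pi^2\mu^2)$ and $0.0725<\tau_o<0.0765$. No numerical input is used. The energy follows a slower law than was previously proposed: the logarithm of its excess is of order $-(t/\ln t)^{1/3}$.
\end{abstract}
\maketitle

A rapid quench can leave a system divided into mobile and frozen regions. Slow relaxation is then usually traced to the rare mobile regions which are very large. But when the dynamics itself produces the division, the statistics of these regions is not known in advance. Can it be derived from the microscopic rules? Does it fix the long-time decay completely? And does the state form by the same law that governs its fluctuations?

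These questions arise in the axial next-nearest-neighbour Ising chain with double-spin-flip dynamics. For strong competition, Das and Barma \cite{DB} found by simulation an {\it inhomogeneous quiescent and active} (IQA) state, and mapped its active stretches to the symmetric exclusion process (SEP). Using a measured exponential distribution of stretch lengths, they obtained an autocorrelation function $\exp[-(t/\tau_o)^{1/3}]$, with bounds on $\tau_o$ a factor of nine apart. They proposed the same functional form for the decay of the energy. A trimer-flip model was treated similarly \cite{DB2}. Gupta, Nandi and Barma \cite{GNB} later analysed weak competition, using the parity of domain lengths, and quoted the IQA result unchanged. The exponent $1/3$ is familiar from diffusion among random traps \cite{DV} and from the Kawasaki chain \cite{CKS,DGL}, and Spohn \cite{Spohn} proved a decay with exponent $1/2$ for a constrained chain in equilibrium. To our knowledge, neither the formation of the IQA state nor the statistics of its stretches has been derived. In this Letter we supply the derivation, obtain the exact asymptotic constant $\tau_o$, and show that the proposed law for the energy must be corrected.

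The model is the infinite chain with
\begin{equation}
\mathcal H=-J_1\sum_i s_is_{i+1}+J_2\sum_i s_is_{i+2},\qquad J_2>J_1>0 .
\end{equation}
Initially the spins are independent and unbiased. Each bond has a Poisson clock of rate one. When it rings, its two spins flip if they are parallel and the energy does not rise.

We describe a configuration by its word of domain lengths. These are initially independent, with length $k$ having probability $2^{-k}$. A domain is a {\it single} if $k=1$ and is {\it long} if $k\ge4$. Up to a constant, $\mathcal H$ assigns $2J_1-4J_2$ to each domain and a further $4J_2$ to each single. The allowed moves, each of rate one, are therefore the following and their mirror images:
\begin{equation}
\begin{array}{lll}
\text{exchange:}&(3,1)\to(1,3),&\\
\text{transfer:}&(k,l)\to(k-2,l+2),&k\ge4,\\
\text{split:}&k+l+2\to(k,2,l),&k,l\ge1,\ k+l\ge3,\\
\text{merger:}&(1,2,1)\to4.&
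\end{array}\label{moves}
\end{equation}
A transfer with $l=1$ is an {\it absorption}. Absorptions, splits and mergers lower the energy, and the other moves conserve it. A split is {\it odd} if the parent domain is odd, {\it even} if $k$ and $l$ are even, and a {\it creation} if $k$ and $l$ are odd. A {\it block} is the possibly empty run of odd domains between two consecutive even ones.

To state the results we need an auxiliary process on sites $1,\dots,n$, in which occupation $\eta_i\ge0$ represents a domain of length $2\eta_i+1$. A particle hops from $i$ to a neighbour $j$ at rate one if $\eta_i\ge2$, or if $\eta_i=1$ and $\eta_j=0$. Sites $0$ and $n+1$ are kept empty. The process is killed at rate $2F$, where $F=\sum_i\max(\eta_i-1,0)$; this is the total rate of splitting. Give each initial state the weight $\prod_i2^{-2\eta_i-1}$. Let $Z_n(t)$ be the total weight surviving to time $t$, put $Z_n=Z_n(\infty)$, and define
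\begin{equation}
z=e^{-\mu}=\inf_n Z_n^{1/n}.\label{z}
\end{equation}
We prove three statements, for every $J_2>J_1>0$.

\medskip\noindent
(i) Almost surely, every finite part of the chain eventually consists of immobile 2's and blocks of 1's and 3's. Let $p(m)$ be the density of final blocks with $m$ domains, and $p_a(m)$ the density of those which are active, i.e.\ contain both 1's and 3's. Then
\begin{equation}
\lim_{m\to\infty}\frac{\ln p(m)}m=\lim_{m\to\infty}\frac{\ln p_a(m)}m=-\mu,\qquad \ln2-\tfrac14\le\mu<0.4548 .\label{R1}
\end{equation}

\noindent
(ii) Let $C(t)$ be the spatial average of $\langle s_i(t_o)s_i(t_o+t)\rangle-\langle s_i(t_o)\rangle^2$, where the brackets average over $t_o$ in the steady state. Then
\begin{equation}
\lim_{t\to\infty}\frac{\ln C(t)}{t^{1/3}}=-\tau_o^{-1/3},\qquad
\tau_o=\frac4{27\pi^2\mu^2},\qquad 0.0725<\tau_o<0.0765 .\label{R2}
\end{equation}

\noindent
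(iii) There are constants $c_1,c_2>0$ such that, for large $t$, the mean energy per site satisfies
\begin{equation}
e^{-c_1(t/\ln t)^{1/3}}\le e(t)-e(\infty)\le e^{-c_2(t/\ln t)^{1/3}} .\label{R3}
\end{equation}

Below, $c$ and $A$ are positive constants which may change from line to line. If three consecutive clocks stay silent during some period, they form a {\it cut}: two spins are frozen, no domain wall crosses, and the two sides evolve independently. In any bounded period cuts have positive density, and so do cuts holding a wall. The history is a translation-covariant function of independent variables. Hence it is ergodic, and covariant one-to-one correspondences preserve densities.

We begin with two {\it monotonic quantities}. By Eq.~(\ref{moves}), the number of even domains between two surviving walls never decreases, and it keeps its parity. The second quantity measures the capacity for further reactions. Let $F$ be the sum of $\lfloor k/2\rfloor-1$ over the long domains of a finite word; for odd domains this agrees with the earlier definition. Two singles form a {\it link} if the domains between them are exactly one 2 and any number of 3's. Let $\nu$ be the largest number of links with no single in common, and set
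\begin{equation}
G=F+\nu .
\end{equation}
Exchanges, and transfers other than absorptions, change neither term. A merger raises $F$ by one, removes two linked singles and makes no new link, so $\nu$ falls. An absorption lowers $F$ by one and adds at most one link. A split adds at most one link, or else only links ending on one new single, so it raises $\nu$ by at most one. An odd split lowers $F$ by at least one and a creation lowers it by at least two. An even split lowers $F$ by two and adds no link. Thus
\begin{equation}
\Delta G\le0\ \text{ always},\qquad \Delta G\le-1\ \text{ in a creation},\qquad \Delta G=-2\ \text{ in an even split}.\label{mono}
\end{equation}
An absorption also lowers $G$ if the single has two consecutive even domains immediately on one side, since no link can span these. Note that $G=0$ exactly when there are no long domains and no links.

These facts already imply {\it arrest}. In this paragraph and the next, densities are per initial domain. Initially $F$ has density $\sum_{j\ge2}2^{1-2j}=1/6$. Singles have density $1/2$, and successive singles are linked independently with probability $q=\frac87\cdot\frac14\cdot\frac87\cdot\frac12=\frac8{49}$. Choosing links greedily from the left is optimal, and gives $q/(1+q)=8/57$ links per single. So $G$ starts at density $1/6+4/57=9/38$. Let $n_c,n_e,n_o$ be the densities of all creations, even splits and odd splits that ever occur. Applying Eq.~(\ref{mono}) between distant walls held by cuts, and letting the time grow, gives $n_c+2n_e\le9/38$. An even domain $k\ge6$ has $(k-2)/2$ creations and $(k-4)/2$ even splits available, so $2n_e\ge n_c$. Therefore
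\begin{equation}
n_c\le9/76 .
\end{equation}

Let an odd domain which splits continue as its odd fragment. Two initial odd domains can then annihilate in a merger only if they started in adjacent blocks. Initial blocks have density $1/3$ and independent sizes, with $P(m)=\frac13(\frac23)^m$. For three consecutive blocks, the mean of $\max(m_0-m_{-1}-m_1,0)$ is $2(3/5)^2$. Allowing for annihilation with created domains, the initial odd domains that survive forever have density at least
\begin{equation}
6/25-2n_c\ge3/950>0 .
\end{equation}
Next call a wall between two even domains a {\it junction}. Junctions start at density $1/9$. An even split makes two and an odd split at least one. Only a creation destroys junctions, and it destroys at most two. Initial odd domains with $k\ge5$ have density $1/24$. Each splits at rate at least 2 and otherwise changes at rate at most 4, so $n_o\ge1/72$. The junctions that last forever thus have density at least
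\begin{equation}
1/9+2n_e+n_o-2n_c\ge1/8-9/76>0 .
\end{equation}

Choose a time by which a positive density of permanent junctions exists. These and the permanent odd domains keep their order. By ergodicity, there is a positive density of permanent odd domains for which the next such object on the right is a junction. Hence, at all later times, the segments between consecutive junctions which contain an odd domain have density at least some fixed $\kappa>0$ per site.

Next we show that {\it reactive defects become dilute}. Let $G_t(I)$ be $G$ for the word formed by the spins in an interval $I$ at time $t$. For any $\epsilon,K>0$ and every sufficiently large fixed $t$,
\begin{equation}
P\big(G_t(I)\ge\epsilon|I|\big)\le e^{-K|I|}\quad\text{for all sufficiently long }I.\label{dilute}
\end{equation}
To prove this, put $n=|I|$. Dividing a word in two changes the total $G$ by a bounded amount. All flips affecting $I$, except those of six boundary clocks, act on its word by Eq.~(\ref{moves}). A boundary flip changes $G$, and the energy in $I$, by bounded amounts. For fixed $t$ and $\delta>0$, the boundary clocks ring more than $\delta n$ times with probability at most $e^{-2Kn}$, once $n$ is large. Exclude this event, with $\delta$ small. Then $G_t\ge\epsilon n$ implies $G_s\ge\epsilon n/2$ for all $s\le t$. Also, at most $An$ interior flips lower the energy, with $A$ independent of $t$.

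Divide $I$ into boxes of a large fixed length $b$. Call a box reactive if, four or more sites from its ends, it contains five equal consecutive spins, two domains of length 4, or a link. In any other box $G$ is bounded independently of $b$. So $G_s\ge\epsilon n/2$ forces at least $cn$ reactive boxes. In each, a sequence of at most $b$ flips lowers the energy: split the long domain; or transfer from one 4 towards the other until an absorption or split is possible; or bring the linked singles together and merge. The clocks of the box ring in exactly this sequence during $[s,s+1]$ with probability at least $e^{-b}/b!$, independently for different boxes. If $X_s$ counts the energy-lowering interior flips in this period, the conditional mean of $e^{-X_s}$ is thus at most $e^{-cn}$ whenever $G_s\ge\epsilon n/2$. Iterating over integer $s$ bounds the remaining probability by $e^{An-c\lfloor t\rfloor n}$. This proves Eq.~(\ref{dilute}).

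We can now construct {\it permanent barriers}. A {\it trap} is a word $2,2,w,2,2$ with no long domain and no link, in which $w$ begins and ends with an odd domain. By Eq.~(\ref{dilute}), the densities of long domains and links tend to zero. The segments counted by $\kappa$ are disjoint, so those longer than $R$ have density at most $1/R$. Each of the others, extended by one domain at each end, is a trap unless it contains a long domain or a link. Hence for some fixed $R$, traps of length at most $R$ have density at least $\kappa/2$ at all late times. Divide the chain into cells of $R'=R+20$ bonds. A cell is {\it good} at time $t_*$ if it contains such a trap at least eight sites from its ends. This has probability at least $\kappa/2$. Select one trap in each good cell.

Only exchanges occur in a trap until one of its outer 2's receives a transfer. Just after this {\it disturbance}, its end reads $4,2,x$ with $x=1$ or 3. Two transfers give $2,2,x+2$. If $x=3$, one more flip gives $2,2,1,2,2$. Either way $G$ falls. Call the cell successful if its next three rings are the prescribed ones, the third being fixed arbitrarily if $x=1$. The location of each ring in a cell is a fresh uniform variable. Successes can therefore be drawn in advance, independently for different cells, with probability $\theta=R'^{-3}$.

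Fix $t_*$ so large that Eq.~(\ref{dilute}) holds with $\epsilon=\theta\kappa/(20R')$ and $K=1$. Each disturbed successful cell uses up a unit of $G$, so the fraction of cells that are good and ever disturbed is at most $\kappa/20$. A positive density of traps is thus never disturbed. Call a pair $2,2$ which never changes after $t_*$ a {\it barrier}, located at its middle wall. Barriers occur on both sides of the origin. We claim that
\begin{equation}
P(\text{no barrier in }[0,r])\le Ae^{-cr}.\label{barrier}
\end{equation}
Require a good cell to have, in addition, a cut during $[0,t_*]$ within distance $D$ on each side. For large $D$ this event has probability at least $\kappa/3$, and it depends only on initial spins and clocks within a fixed distance. Hoeffding's inequality, applied to sublattices of well separated cells, shows that a given interval $I$ has at least $\kappa|I|/(4R')$ good cells, except with probability $Ae^{-c|I|}$. With a similar exception, more than $\epsilon|I|$ of these are successful, while $G_{t_*}(I)<\epsilon|I|$. But if $I$ runs between consecutive barriers, every trap selected inside it is disturbed, and the number of successes cannot exceed $G_{t_*}(I)$. Summing over $I\supset[0,r]$ gives Eq.~(\ref{barrier}).

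Between two barriers the energy can fall only finitely often. While $G>0$ there, some finite sequence of moves would lower the energy or change a barrier. So eventually $G=0$, which is the first assertion of (i). Equations (\ref{dilute}) and (\ref{barrier}) also give the following estimate.

\medskip\noindent
(B) Given $\epsilon,K>0$, there are $M$ and $t_1\ge t_*$ such that, for large $n$ and with probability at least $1-e^{-Kn}$, there are barriers in $[-Mn,-n]$ and $[n,Mn]$, and the word between them has $G\le\epsilon n$ from time $t_1$ onwards.

\medskip\noindent
Here one first chooses $M$ from Eq.~(\ref{barrier}), and then $t_1$ from Eq.~(\ref{dilute}).

A small value of $G$ lets us {\it shield} part of the chain. Let $S_N$ be the word made of $N$ singles separated and flanked by pairs $2,2$.

\medskip\noindent
(S) Suppose that, at some time after $t_*$, the word between two barriers has $G<N$ and contains $S_N,W,S_N$, where $W$ has no long domain. Then the pairs $2,2$ next to $W$ do not change before a merger occurs in $W$.

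\medskip\noindent
Indeed, until such a merger, a disturbance must change the singles of one shield in order, from the outside in. When one single changes, the pair $2,2$ behind it is still intact. Unless a creation occurs, the next single keeps two even domains on each side. It can then change only by an absorption which lowers $G$. Passing each single therefore costs a unit of $G$, and fewer than $N$ are available.

We turn to the {\it statistics of large blocks}, starting with the auxiliary process. Assign a clock to each directed bond. The hopping rate is nondecreasing in $\eta_i$ and nonincreasing in $\eta_j$, so common clocks preserve the sitewise order of configurations, as for misanthrope processes \cite{CT}. The killing rate is nondecreasing too. Removing particles can thus only help survival. Replacing a bond by two empty boundary sites gives
\begin{equation}
Z_{n+n'}(t)\le Z_n(t)Z_{n'}(t),\label{sub}
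\end{equation}
and hence $Z_n^{1/n}\to z$. For $n=1$, an occupation $\eta\ge2$ falls by one before killing with probability $1/\eta$. Therefore
\begin{equation}
z\le Z_1=\sum_{\eta\ge0}\frac{2^{-2\eta-1}}{\eta!}=\frac{e^{1/4}}2 .
\end{equation}
For a lower bound, keep only initial states made by concatenating the occupation patterns $0$, $1$, $020$, $021$ and $120$. In a triple, call an empty end safe until the clock pointing into it from outside rings. Survival is assured if, in every triple, the first hop or killing at the centre is a hop onto a safe end. This has probability $1/5$ with one safe end, and $(2+2/5)/6=2/5$ with two. Different triples use different clocks. The triples have total surviving weight $\frac25 2^{-7}+\frac25 2^{-9}=1/256$, and the one-site patterns have weight $5/8$. So $z$ is at least the positive root of $x^3=\frac58x^2+\frac1{256}$, which exceeds $0.6346$. This gives the bounds on $\mu$ in Eq.~(\ref{R1}).

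To bound $p(m)$ from above, we show that a large final block is almost entirely inherited from the initial state. Let its left end be at the origin, and apply (B) with $n=3m$. Consider its interior walls. A wall born in a split has an even domain beside it at birth, but ends up with odd domains on both sides. This needs a later creation next to it, and a creation serves at most two walls. So at most $2\epsilon n$ of the walls are born after $t_1$.

No wall of the block has strictly older walls of the block on both sides, because its birth would have placed an even domain between them forever. For the same reason, no two are born in the same split. Hence the walls present at time zero are consecutive, and the other birth times increase strictly as one moves outwards from the oldest wall. If more than $2g$ walls are born in $(0,t_1]$, where $g=\lceil\epsilon n\rceil$, then $g$ of them are ordered both in space and in birth time.

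Except with probability $e^{-Kn}$, there are cuts during $[0,t_1]$ on both sides of $[-Mn,Mn]$ within distance $An$, and the clocks between these cuts ring at most $An$ times. Each ring moves at most one wall, by two sites. The birth positions $x_1,\dots,x_g$ of the ordered walls then satisfy $|x_1|+\sum_j|x_{j+1}-x_j|\le An$. There are at most $2^g\binom{\lceil An\rceil+g}{g}$ such sequences, a number exponential in $n$. The clocks of a given sequence ring in order before $t_1$ with probability at most $t_1^g/g!$. The total is less than $e^{-Kn}$ for large $n$.

Apart from these exceptions, the block contains a run of $m'=m-O(\epsilon m)$ domains whose walls were all present at time zero, within distance $An$ of the origin. No even domain ever lay between these walls. So the run began as $m'$ odd domains, none of which ever split. Its internal moves are those of the auxiliary process. At its ends it loses particles no faster, and may gain some. By monotonicity, this event has probability at most $Z_{m'}$ for each starting position. Thus
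\begin{equation}
p(m)\le Am\,Z_{m'}+3e^{-Kn}.
\end{equation}
Taking $K$ large and then $\epsilon\to0$ gives $p(m)\le z^{m+o(m)}$.

For the lower bound on $p_a(n)$, fix a small $\epsilon$, and choose $0<\delta<\epsilon$ with $(e\delta/\epsilon)^\epsilon<1/4$. Choose $n_0$ and then $t_0$ so that $Z_{n_0}(t_0)\le(ze^\delta)^{n_0}$. By Eq.~(\ref{sub}), $Z_n(t_0)\le Az^ne^{\delta n}$. In the auxiliary process $F$ never increases. So the histories which survive to time $\delta n$ and still have $F>0$ have weight at most
\begin{equation}
Z_n(t_0)\,e^{-2(\delta n-t_0)}=o(z^n).
\end{equation}
Since $Z_n\ge z^n$, those surviving with $F=0$ at that time have weight at least $z^n/2$.

Now require the first and last $h=\lceil\epsilon n\rceil$ sites to be empty initially. The total weight of a site is $2/3$ and that of an empty site is $1/2$. By monotonicity, the weight retained is at least $(3/4)^{2h}z^n/2$. Discard the histories in which a particle reaches site $1$ or $n$ by time $\delta n$; their weight is at most $2(\delta n)^h/h!\le2\cdot4^{-n}$. Discard also the empty state, of weight $2^{-n}$. Since $z>5/8$, a weight of at least $z^ne^{-A\epsilon n}$ remains, with $A$ independent of $\epsilon$.

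In the remaining histories the end domains stay single. They are therefore histories of the real chain, with the same probabilities, for $n$ odd domains placed between two shields $S_h$. Put these shields in the initial state, and keep the clocks within three sites of their outer ends silent until time $\delta n$. This costs a factor $e^{-A\epsilon n}$. At time $\delta n$ the shields are intact and enclose an active block of 1's and 3's. Apply (B) at scale $4n$, with the bound on $G$ smaller than $h$, and with $K$ so large that the exceptional probability is negligible. By (S), the block lasts forever. Hence $p_a(n)\ge z^ne^{-A\epsilon n}$ for large $n$. As $p_a\le p$, this completes the proof of (i).

The {\it autocorrelation function} can now be found. As observed in Ref.~\cite{DB}, a final block with $m$ domains, $k$ of them 3's, is a SEP with $k$ particles on $m$ sites. Its stationary measure is uniform. The spectral gap of the SEP on a finite graph equals that of one random walk \cite{CLR}. Here it is
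\begin{equation}
\gamma_m=2[1-\cos(\pi/m)],\qquad 0<k<m,
\end{equation}
whatever the value of $k$. Let $\Gamma(t)$ be the matrix of stationary covariances of the spins of the block at lag $t$. It is positive semidefinite by reversibility, and ${\rm tr}\,\Gamma(t)\le3me^{-\gamma_mt}$.

We must also check that the spins see the slowest mode. Number the spins of the block from its left end. The staggered spin $(-1)^is_i$ is constant except at the centres of the 3's. If the $j$th of these is domain number $x_j$, its centre is at site $x_j+2j-1$. So $\sum_ii(-1)^is_i$ equals $\pm2Y$ plus a constant, where $Y=\sum_jx_j$. Mean occupations in the SEP obey the one-particle diffusion equation, and all modes contribute nonnegatively to the covariance of $Y$. Keeping the slowest gives
\begin{equation}
{\rm Cov}\big(Y(0),Y(t)\big)\ge\frac{k(m-k)}{m(m-1)}
\bigg[\sum_{x=1}^m\Big(x-\frac{m+1}2\Big)\sqrt{\frac2m}\cos\frac{\pi(x-\frac12)}m\bigg]^2e^{-\gamma_mt}
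\ge\frac{e^{-\gamma_mt}}{2m}.
\end{equation}
For the last step, note that no two terms in the sum have opposite signs, and keep the two end terms. For any vector $v$ we have $v^{\rm T}\Gamma v\le|v|^2\,{\rm tr}\,\Gamma$, and here $|v|^2=\sum_i i^2\le(3m)^3$. Only active blocks contribute to $C(t)$, so
\begin{equation}
\frac2{27}\sum_m m^{-4}p_a(m)e^{-\gamma_mt}\le C(t)\le3\sum_m m\,p_a(m)e^{-\gamma_mt}.
\end{equation}
By Eq.~(\ref{R1}), the logarithms of both sides are asymptotic to
\begin{equation}
-\min_m\Big(\mu m+\frac{\pi^2t}{m^2}\Big)\sim-\Big(\frac{27\pi^2\mu^2t}4\Big)^{1/3}.
\end{equation}
This proves (ii). The factor of nine in Ref.~\cite{DB} came from the unknown density of 3's. It disappears when blocks are measured in domains instead of spins. The value fitted there was $\tau_o\simeq0.08$. Our time unit is one attempt per bond, which gives diffusion constant 1; the value $1/2$ used in the bounds of Ref.~\cite{DB} would double $\tau_o$.

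Finally we consider the {\it approach to the arrested state}. Reference \cite{DB} attributed this mainly to 4's diffusing towards traps. A link, however, relaxes more slowly. Its two singles must reach the intervening 2 {\it at the same time}, which is a two-dimensional search.

For the lower bound in Eq.~(\ref{R3}), let $W$ consist of two blocks separated by a 2, each with $m$ domains of which exactly one is a single. The distances $(x,y)$ of the singles from the 2 perform a reflected random walk on $\{1,\dots,m\}^2$. A merger is possible only at $(1,1)$. The trial function $\ln(x+y-1)$ vanishes there. Its Dirichlet form is at most $A\ln m$ and its squared norm is at least $cm^2\ln^2m$. The walk killed at $(1,1)$ therefore has lowest eigenvalue at most $A/(m^2\ln m)$. Started at a maximum of the corresponding positive eigenfunction, it avoids the corner up to time $t$ with probability at least $\exp[-At/(m^2\ln m)]$.

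Take $m=\lfloor(t/\ln t)^{1/3}\rfloor$. Place $S_m,W,S_m$ in the initial state, and keep its outer ends frozen until the time $t_1$ of (B). Together with the avoidance of the corner, this has probability at least $e^{-Am}$ for large $m$. The constant $A$ does not depend on $t_1$, since freezing costs a factor independent of $m$. Use (B) at scale $20m$, with $\epsilon=1/40$ and $K>A$. By (S), the two blocks remain isolated until their merger, which then occurs after time $t$. So, with probability at least $e^{-Am}/2$, a specified bond releases energy $4J_1$ after time $t$. By translation invariance, $e(t)-e(\infty)$ is the mean energy released at one bond after time $t$. The lower bound follows.

For the upper bound, take a fixed interval of length at most $r$ which, at time $t_*$, runs between the middle walls of two pairs $2,2$. Follow it until $G=0$ or one of these pairs changes. We claim that, from any state, the mean time until this happens or the energy falls is at most $Ar^2\ln r$. During the wait the number of domains is fixed.

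If there is a long domain, let $x\le r$ be the index of the rightmost one. At rate one it transfers to the right, which raises $x$ by one or ends the wait. The index falls only in unit steps, at rate at most one. So $x^2$ has drift at least 2, and the mean wait is at most $Ar^2$.

Otherwise there is a link. Realise the SEP in its two blocks by random transpositions of neighbouring domains, and tag one single in each. The pair performs a reflected walk on a rectangle with sides at most $r$ and with $V$ sites. Its orthonormal cosine modes satisfy $|\phi_{\bf k}|^2\le4/V$, and their eigenvalues satisfy $\lambda_{\bf k}\ge4|{\bf k}|^2/r^2$. By the spectral formula for hitting times \cite{AF}, the mean time to reach the corner $o$ from a site $u$ is
\begin{equation}
V\sum_{{\bf k}\ne0}\frac{\phi_{\bf k}(o)[\phi_{\bf k}(o)-\phi_{\bf k}(u)]}{\lambda_{\bf k}}
\le2r^2\sum_{{\bf k}\ne0}\frac1{|{\bf k}|^2}\le Ar^2\ln r ,
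\end{equation}
where $0\le k_1,k_2<r$. Each visit to the corner leads to a merger with probability at least $1/3$. This proves the claim.

Divide $[t_*,t]$ into $N$ windows, each twice as long as this bound on the mean wait. In each window the wait ends with conditional probability at least $1/2$. The energy can fall at most $Ar$ times, so the probability that we are still following the interval at time $t$ is at most $2^{Ar}(3/4)^N$. Sum over the intervals containing the origin and use Eq.~(\ref{barrier}). The region between consecutive barriers which contains the origin then has $G>0$ at time $t$ with probability at most
\begin{equation}
Ae^{-cr}+r^2\,2^{Ar}\exp\Big(-\frac{ct}{r^2\ln r}\Big).
\end{equation}
With $r=\epsilon(t/\ln t)^{1/3}$ and $\epsilon$ small, this is at most $\exp[-c(t/\ln t)^{1/3}]$. The energy that the region can still release is at most a constant times its length, which has finite variance by Eq.~(\ref{barrier}). The Cauchy--Schwarz inequality completes the proof of (iii).

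In summary, the decrease of $G$ produces permanent barriers and makes it overwhelmingly unlikely that a large block grows appreciably during the quench. Large active blocks are thus inherited from runs of odd domains in the initial state. Their survival rate $\mu$ fixes the asymptotic decay of the autocorrelation function. The energy decays more slowly, because its slowest channel needs two diffusing singles to arrive at one place together.

We close with what remains open. Equation (\ref{z}) characterises $\mu$ exactly, but we have no closed form for it, and we have not determined the constant in the exponent of Eq.~(\ref{R3}). The factor $(\ln t)^{1/3}$ varies so slowly that a pure stretched exponential can fit the energy over a limited range of times, as found in Ref.~\cite{DB}. Equation (\ref{R3}) rules it out as the asymptotic law.

\end{document}
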